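\documentclass{amsart}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CW}{\mathcal W}
\newcommand{\uI}{\mathbf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\begin{document}
\title[Testing conditions for Wiener-Wintner theorems]{Testing conditions for Wiener-Wintner theorems and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the families of bounded sequences that can replace the exponentials in the Wiener-Wintner theorem: the theorem holds for a family as soon as it holds in the systems that the family itself generates. For an algebra containing the pointwise limits of the translates of its elements, the condition is just that every element has a mean. The same principle holds quantitatively. Uniform bounds on the number of fluctuations are equivalent to a testing condition on the weights, and for shift invariant families they improve automatically to exponential bounds. Finally, we show that the nilsequences can be adjoined to every algebra of the above kind. Every element of such an algebra is therefore a good weight for the mean convergence of multiple ergodic averages.
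\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wiener-Wintner theorems}
Let $(X,\mu,T)$ be an ergodic system and $\phi\in L^1(\mu)$. Wiener and Wintner~\cite{WW} found a single set of full measure on which the averages
\begin{equation}\label{eq:av}
\frac1N\sum_{n=0}^{N-1}\phi(T^nx)\,\overline{b_n}
\end{equation}
converge for all exponential sequences $b$. Lesigne~\cite{Les} allowed $b$ to be any polynomial phase, and Host and Kra~\cite{HK2} allowed it to be any nilsequence. Uniform versions and further classes of weights appear in~\cite{EZ} and~\cite{EK}. The usual proof identifies a factor of $X$ that governs the averages and then uses a description of this factor. For nilsequences, the description is the Structure Theorem of~\cite{HK1}.

Quantitative versions bound the fluctuations of~\eqref{eq:av}, with the supremum over $b$ inside the integral. They have been derived from time-frequency analysis: in~\cite{OSTTW} for exponentials, and in~\cite{BJT} for polynomial phases on nilpotent Lie groups.

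\subsection{Testing theorems}
These results leave open which property of the weights is really being used. We answer this question for arbitrary families of bounded sequences. In both the qualitative and the quantitative problem, it suffices to test the conclusion on the weights themselves, much as the $T(1)$ theorem~\cite{DJ} tests a singular integral on constants.

No structure theory is involved. The theorem of Host and Kra becomes a consequence of the existence of the mean of a nilsequence, and the same deduction applies to orbits of unipotent flows. The quantitative theorem rests on one inequality in $\ell^2(\Z)$. Combined with Weyl's inequality, it gives $r$-variation bounds for polynomial phases on the integers, for bounded $\phi$ and every $r>2$.

\subsection{The place of nilsequences}
Thus nilpotency is not what makes a Wiener-Wintner theorem true. It reappears in another way. Among the algebras of sequences that have a mean and are closed under limits of translates, every maximal one contains all nilsequences. The reason is that any point of a nilsystem is determined by the other vertices of a parallelepiped, and these vertices can be chosen typical. Together with~\cite{HK2}, this gives convergence of weighted multiple ergodic averages under a hypothesis in which neither nilsystems nor uniformity seminorms occur.

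\subsection{Sources and limits of the methods}
The approximation of a conditional expectation by an average of conditionally independent copies comes from the theory of joinings; see Lema\'nczyk, Parreau and Thouvenot~\cite{LPT}. Lesigne, Rittaud and de la Rue~\cite{LRR} applied this circle of ideas to pointwise convergence, and theirs is the closest earlier work to Section~\ref{sec:qual}. Testing a weight against its own process goes back to the proofs of the return times theorem in~\cite{BFKO} and~\cite{Ru}. The almost orthogonality argument of Section~\ref{sec:quant} is a relative of~\cite{BFKO} and of the energy estimate of Lacey and Thiele~\cite{LT}. For the constant weight, the jump inequality is in~\cite{JKRW} and the exponential bound is in~\cite{KW}.

The main open question in this area is the almost everywhere convergence of general multiple ergodic averages; see~\cite{B}, \cite{O} and~\cite{S} for known cases. We do not settle it. All of our pointwise results concern one function $\phi$, and our application to multiple averages concerns convergence in mean.

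\subsection{Organization of the paper}
The results are stated in Section~\ref{sec:summary}, and Section~\ref{sec:tools} lists the facts that we quote. The qualitative theorem is proved in Section~\ref{sec:qual} and the theorem on nilsequences in Section~\ref{sec:nil}. Section~\ref{sec:quant} contains the quantitative theory and can be read independently. An appendix checks the testing condition for polynomial phases.

\section{Summary of the results}\label{sec:summary}

\begin{notation}
A \emph{system} $(X,\mu,T)$ is an invertible measure preserving transformation of a standard probability space. We write $e(t)=\exp(2\pi it)$ and $\sigma$ for the shift on sequences. The \emph{hull} $Y(b)$ of $b\in\ell^\infty(\Z)$ is the closure of $\{\sigma^hb\colon h\in\Z\}$ for pointwise convergence. It is a compact metrizable space on which $\sigma$ acts.

The letter $\uI=(I_j\colon j\geq1)$ denotes a sequence of intervals of $\Z$ with $|I_j|\to\infty$. A sequence $a$ \emph{has a mean on $\uI$} if $|I_j|^{-1}\sum_{n\in I_j}a_n$ converges. We say that $\uI$ is \emph{tempered} if $|\bigcup_{i<j}(I_j-I_i)|=O(|I_j|)$. The intervals $[0,j-1]$ form a tempered sequence, and they are understood when $\uI$ is not mentioned.
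\end{notation}

\subsection{The qualitative testing theorem}

\begin{definition}
A set $\CB\subset\ell^\infty(\Z)$ is a \emph{Wiener-Wintner family on $\uI$} if for every ergodic system $(X,\mu,T)$ and every $\phi\in L^1(\mu)$ there is a set $X_0$ of full measure such that $(\phi(T^nx)\overline{b_n})$ has a mean on $\uI$ for all $x\in X_0$ and all $b\in\CB$.
\end{definition}

No compactness, measurability or invariance is required of $\CB$.

\begin{theorem}[Qualitative Testing Theorem]\label{th:qual}
Let $\uI$ be tempered and $\CB\subset\ell^\infty(\Z)$. The following are equivalent.
\begin{enumerate}
\item $\CB$ is a Wiener-Wintner family on $\uI$.
\item For every $b\in\CB$ and every ergodic measure $\nu$ on $Y(b)$, there is a set $Y_0$ with $\nu(Y_0)=1$ such that $y\bar c$ has a mean on $\uI$ for all $y\in Y_0$ and $c\in\CB$.
\end{enumerate}
\end{theorem}

\begin{definition}
An \emph{admissible algebra} is a subalgebra of $\ell^\infty(\Z)$ that contains the constants, is closed under complex conjugation, and contains the hull of each of its elements. It \emph{has a mean on $\uI$} if each of its elements does.
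\end{definition}

\begin{corollary}\label{cor:alg}
Let $\uI$ be tempered. An admissible algebra is a Wiener-Wintner family on $\uI$ if and only if it has a mean on $\uI$.
\end{corollary}

Necessity is the case $\phi=1$. For sufficiency, all the products $y\bar c$ in condition~(2) belong to the algebra.

\subsection{Examples}
Consider a class of topological dynamical systems $(Y,S)$, closed under Cartesian products, in which every point is generic for some measure. The sequences $(g(S^ny))$ with $g\in\CC(Y)$ and $y\in Y$ form an admissible algebra with a mean, so Corollary~\ref{cor:alg} applies.

For the class of nilsystems we recover Theorem~2.22 of~\cite{HK2}. By Ratner's equidistribution theorem~\cite{Ra}, another such class consists of the time one maps of unipotent flows on compact quotients of connected Lie groups by lattices. One null set then serves for all groups, all flows and all starting points.

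\subsection{Adjoining nilsequences}
As in~\cite{HK2}, a nilsequence is a uniform limit of sequences $(F(T^nx_0))$, where $F$ is a continuous function on a nilsystem of a given step.

\begin{theorem}\label{th:nil}
Let $\uI$ be any sequence of intervals whose lengths tend to infinity, and let $\CA$ be an admissible algebra with a mean on $\uI$. Then $ab$ has a mean on $\uI$ for every $a\in\CA$ and every nilsequence $b$.
\end{theorem}

\begin{corollary}\label{cor:nil}
Let $\CA$ be an admissible algebra with a mean, and let $a\in\CA$.
\begin{enumerate}
\item If $\CA$ is maximal among admissible algebras with a mean, then it contains every nilsequence.
\item For every system $(Y,\nu,S)$, every $k\geq1$ and all $f_1,\dots,f_k\in L^\infty(\nu)$, the averages
\[
\frac1N\sum_{n=0}^{N-1}a_n\,S^nf_1\cdot S^{2n}f_2\cdots S^{kn}f_k
\]
converge in $L^2(\nu)$.
\item Suppose that $\CA$ has a mean on every $\uI$. Then for all $k\geq2$ and $\delta>0$, there is a $(k-1)$-step nilsequence $a'$ with $\norm{a-a'}_{U(k)}<\delta$, where $\norm\cdot_{U(k)}$ is the uniformity seminorm of~\cite{HK2}.
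\end{enumerate}
\end{corollary}

\subsection{Two counterexamples}
Let $\theta$ be irrational and $s_n=e(\log(1+|n|))$. Then $s_{n+1}-s_n\to0$, and $s$ has no mean.

Take first $b_n=e(n\theta)s_n$. The rotation by $\theta$ shows that $\{b\}$ is not a Wiener-Wintner family. However, a monomial in the translates of $b$ and $\bar b$ is asymptotic to a constant multiple of $b^m$ for some $m\in\Z$, and so has a mean. Thus the condition on hulls cannot be dropped from Corollary~\ref{cor:alg}.

Take next $b_n=e(n^2\theta)s_n$. An invariant measure on $Y(b)$ is carried by sequences $y_n=e(n^2\theta+n\beta+\gamma)$, with $\beta$ uniformly distributed modulo $1$. For $\beta\notin\Z$ the sequence $y\bar b$ has mean zero, so $\{b\}$ is a Wiener-Wintner family. But $(b_ne(-n^2\theta))$ has no mean. Thus the Wiener-Wintner property alone does not give the conclusion of Theorem~\ref{th:nil}.

\subsection{The quantitative testing theorem}
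Let $z=(z_N\colon N\geq1)$ be a sequence of complex numbers. Consider its increments $|z_{N_l}-z_{M_l}|$ along finite chains
\[
1\leq M_1<N_1\leq M_2<N_2\leq\cdots\ .
\]
We write $J_\delta(z)$ for the supremum of the number of increments larger than $\delta$ in a chain, $\Sigma_K(z)$ for the supremum of the sums of at most $K$ increments, and $V^r(z)$ for the supremum of the $\ell^r$ norms of the increments.

For the rest of this section, $\CB$ is a nonempty family of sequences bounded by $1$. For any sequence $u$ and any $t\in\Z$, set
\[
A_N(u,b,t)=\frac1N\sum_{n=0}^{N-1}u_{t+n}\overline{b_n}
\quad\text{and}\quad
J_\delta(u,t)=\sup_{b\in\CB}J_\delta\bigl(A_N(u,b,t)\colon N\geq1\bigr)\ .
\]

\begin{definition}
The \emph{testing function} of $\CB$ is
\[
\tau(K)=\sup_{c\in\CB}\ \sup_{L\geq1}\ \frac1L\sum_{|t|<L}\ \sup_{b\in\CB}\ 
\Sigma_K\bigl(A_N(c\one_{[0,L)},b,t)\colon N\geq1\bigr)\ .
\]
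\end{definition}

It involves only correlations between two elements of $\CB$. Trivially $\tau(K)\leq4K$.

\begin{theorem}[Jump Inequality]\label{th:jump}
For every $u\in\ell^2(\Z)$, every $\delta>0$ and every integer $K\geq1$,
\[
\delta^2\sum_{t\in\Z}\min\bigl(J_\delta(u,t),K\bigr)\leq\bigl(4\tau(K)+12\bigr)\norm u_2^2\ .
\]
\end{theorem}

For a function $\phi$ on a system, let $J_\delta(\phi,x)$ and $V^r(\phi,x)$ be the suprema over $b\in\CB$ of $J_\delta$ and $V^r$ of the averages~\eqref{eq:av}. They are lower semicontinuous functions of the sequence $(\phi(T^nx))$, and hence measurable.

\begin{theorem}[Quantitative Testing Theorem]\label{th:quant}
The following are equivalent.
\begin{enumerate}
\item $\tau(K)=o(K)$ as $K\to\infty$.
\item For every $\delta>0$, we have $\mu\{x\colon J_\delta(\phi,x)\geq K\}\to0$ as $K\to\infty$, uniformly over all systems and all $\phi$ with $|\phi|\leq1$.
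\end{enumerate}
Moreover, if $\CB$ is shift invariant and $4\tau(K)+12\leq\delta^2K/8$, then for every system, every $\phi$ with $|\phi|\leq1$ and every integer $m\geq1$,
\begin{equation}\label{eq:exp}
\mu\{x\colon J_\delta(\phi,x)\geq2Km\}\leq2^{-m}\ .
\end{equation}
\end{theorem}

In the same way, a variational inequality is equivalent to a power saving in $\tau$.

\begin{corollary}\label{cor:var}
Let $\CB$ be shift invariant. If $\tau(K)=O(K^\beta)$ with $0\leq\beta<1$, then for all $r>2/(1-\beta)$ and $p<\infty$ the norm $\norm{V^r(\phi,\cdot)}_{L^p(\mu)}$ is bounded uniformly over all systems and all $\phi$ with $|\phi|\leq1$. Conversely, such a bound with $p=1$ and some $r\geq1$ implies $\tau(K)=O(K^{1-1/r})$.
\end{corollary}

\begin{proposition}\label{prop:poly}
For the family of all sequences $(e(P(n)))$, where $P$ is a real polynomial of degree at most $d$, we have $\tau(K)=O_d(\log K)$ for $K\geq2$. In particular, the first conclusion of Corollary~\ref{cor:var} holds for every $r>2$.
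\end{proposition}

\section{Some tools}\label{sec:tools}

\subsection{Tempered sequences}
For a sequence $a$, set
\[
\norm a_\uI=\limsup_{j\to\infty}\frac1{|I_j|}\sum_{n\in I_j}|a_n|\ .
\]
A limit for this seminorm of sequences having a mean on $\uI$ has a mean on $\uI$.

\begin{theorem}[Lindenstrauss~\cite{Lin}]\label{th:lin}
Let $\uI$ be tempered. For every system and every $\phi\in L^1(\mu)$, the averages of $\phi(T^nx)$ on $\uI$ converge almost everywhere to the conditional expectation of $\phi$ on the invariant $\sigma$-algebra.
\end{theorem}

In particular, in an ergodic system,
\begin{equation}\label{eq:bes}
\norm{(\phi(T^nx))}_\uI=\norm\phi_{L^1(\mu)}\quad\text{for almost every }x\ .
\end{equation}
Note also that $\uI$ is tempered whenever $I_i\subset[-|I_j|,|I_j|]$ for all $i<j$.

\subsection{Joinings}\label{subsec:join}
Let $(X,T)$ and $(Y,S)$ be homeomorphisms of compact metric spaces and let $\mu$ be an ergodic measure on $X$. By a \emph{joining of $\mu$ with $Y$} we mean a $T\times S$-invariant probability measure $\lambda$ on $X\times Y$ whose first marginal is $\mu$. Almost every ergodic component of a joining is a joining.

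We disintegrate $\lambda=\int\delta_x\otimes\lambda_x\,d\mu(x)$ and write $\E_\lambda(g)(x)=\int g\,d\lambda_x$ for $g\in\CC(Y)$. Since $\lambda_{Tx}=S\lambda_x$ almost everywhere, given joinings $\lambda$ with $Y$ and $\lambda'$ with $Y'$, the \emph{relative product} $\int\delta_x\otimes\lambda_x\otimes\lambda'_x\,d\mu(x)$ is a joining with $Y\times Y'$.

\subsection{Nilsystems}
An $s$-step nilsystem is a translation on $G/\Gamma$, where $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. Every closed orbit in a nilsystem is an ergodic nilsystem, and ergodic nilsystems are uniquely ergodic (see~\cite[Section~3.1]{HK2}). We need two further facts.

\begin{theorem}[Parry~\cite{P}; see {\cite[Chapter~13]{HK3}}]\label{th:factor}
Every invariant sub-$\sigma$-algebra of an ergodic nilsystem $X$ is generated, modulo null sets, by a continuous factor map from $X$ onto an ergodic nilsystem.
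\end{theorem}

\begin{theorem}[{\cite[Theorem~5.1 and Section~5.2]{HK2}}]\label{th:cube}
Let $(Z,\mu_Z,T)$ be an ergodic $s$-step nilsystem and $q=2^{s+1}-1$. There are a closed set $Q\subset Z^q$, invariant under $T\times\dots\times T$, and a continuous map $\Phi\colon Q\to Z$ with $\Phi\circ(T\times\dots\times T)=T\circ\Phi$, such that each fiber $\Phi^{-1}(z)$ carries a probability measure whose $q$ marginals all equal $\mu_Z$.
\end{theorem}

Here $Q$ is the set of parallelepipeds of dimension $s+1$ with one vertex removed, and $\Phi$ restores that vertex. It is essential for us that the statement holds for every $z\in Z$.

\section{Joinings and the qualitative theorem}\label{sec:qual}

In this section $\uI$ is tempered.

\subsection{Approximation by typical orbits}

\begin{lemma}\label{lem:copies}
In the setting of Section~\ref{subsec:join}, let $\lambda$ be a joining of $\mu$ with $Y$, let $g\in\CC(Y)$, and set $f=\E_\lambda(g)$. Let $Y_0\subset Y$ have full measure for the second marginal of $\lambda$. Then for almost every $x$ and every $\varepsilon>0$, there exist $r\geq1$ and $y_1,\dots,y_r\in Y_0$ with
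\[
\Bigl\Vert\Bigl(f(T^nx)-\frac1r\sum_{i=1}^rg(S^ny_i)\Bigr)\Bigr\Vert_\uI<\varepsilon\ .
\]
\end{lemma}

\begin{proof}
Let $\lambda^{(r)}=\int\delta_x\otimes\lambda_x^{\otimes r}\,d\mu(x)$ and
\[
h_r(x,y_1,\dots,y_r)=\Bigl|f(x)-\frac1r\sum_{i=1}^rg(y_i)\Bigr|\ .
\]
Given $x$, the variables $g(y_i)$ are independent with mean $f(x)$. Hence $\int h_r\,d\lambda^{(r)}\leq\norm g_\infty/\sqrt r$. By Theorem~\ref{th:lin}, the ergodic averages of $h_r$ on $\uI$ converge $\lambda^{(r)}$-almost everywhere to a function $h_r^*$ with the same integral. Set $\eta_r(x)=\int h_r^*(x,\cdot)\,d\lambda_x^{\otimes r}$. By Fatou's Lemma, $\liminf_r\eta_r(x)=0$ almost everywhere.

For almost every $x$ and every $r$, the tuples that lie in $Y_0^r$ and at which this convergence holds form a set of full $\lambda_x^{\otimes r}$-measure. Choose $r$ with $\eta_r(x)<\varepsilon$, and then such a tuple with $h_r^*<\varepsilon$.
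\end{proof}

\subsection{Proof of Theorem~\ref{th:qual}}
To see that (1) implies (2), apply the definition to the system $(Y(b),\nu,\sigma)$ and the function $\xi(y)=y_0$.

Assume (2). Passing to a topological model, we can suppose that $T$ is a homeomorphism of a compact metric space $X$. Let $\CW$ be the space of those $\phi\in L^1(\mu)$ for which the required set $X_0$ exists. By~\eqref{eq:bes}, $\CW$ is closed in $L^1(\mu)$.

Let $\CH$ be the closed subspace of $L^2(\mu)$ spanned by the functions $\E_\lambda(\xi)$, where $b\in\CB$ and $\lambda$ is an ergodic joining of $\mu$ with $Y(b)$. It suffices to show that $\CW$ contains $\CH$ and $\CH^\perp$.

\subsubsection{}
Let $f=\E_\lambda(\xi)$ be one of the functions spanning $\CH$. The second marginal of $\lambda$ is ergodic, and we let $Y_0$ be the set that (2) provides for it. By Lemma~\ref{lem:copies}, for almost every $x$ the sequence $(f(T^nx))$ is a limit for $\norm\cdot_\uI$ of finite averages of elements of $Y_0$. For such an $x$ and any $c\in\CB$, the sequence $(f(T^nx)\overline{c_n})$ is then a limit of sequences having a mean on $\uI$. Thus $f\in\CW$, and so $\CH\subset\CW$.

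\subsubsection{}
Let $\phi\in\CH^\perp$. By ergodic decomposition,
\begin{equation}\label{eq:perp}
\int\phi(x)\,\overline{y_0}\,d\lambda(x,y)=0
\end{equation}
for every $b\in\CB$ and every joining $\lambda$ of $\mu$ with $Y(b)$. Choose $\phi_m\in\CC(X)$ with $\norm{\phi-\phi_m}_{L^1(\mu)}\leq1/m$. Let $X_0$ be the set of points that are generic for $\mu$ on $\uI$ and satisfy~\eqref{eq:bes} for each function $\phi-\phi_m$. It has full measure.

Fix $x\in X_0$ and $b\in\CB$. Every limit point of the measures $|I_j|^{-1}\sum_{n\in I_j}\delta_{(T^nx,\sigma^nb)}$ is a joining of $\mu$ with $Y(b)$. By~\eqref{eq:perp}, every limit point of the averages of $\phi_m(T^nx)\overline{b_n}$ has modulus at most $\norm b_\infty/m$. The limit points of the averages of $\phi(T^nx)\overline{b_n}$ therefore have modulus at most $2\norm b_\infty/m$ for every $m$. These averages tend to zero, and $\phi\in\CW$.\qed

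\section{Parallelepipeds and nilsequences}\label{sec:nil}

\subsection{Proof of Theorem~\ref{th:nil}}
We can assume that $\uI$ is tempered. Indeed, if the averages of $ab$ had two distinct limit points, we could alternate between the corresponding subsequences, with rapidly increasing lengths, and obtain a tempered subsequence on which they diverge. By density we can also assume that $b_n=F(T^nx_0)$, where $(X,\mu,T)$ is an ergodic nilsystem and $F\in\CC(X)$.

Let $\widetilde\CA$ be the set of bounded sequences that are limits of elements of $\CA$ for $\norm\cdot_\uI$. It is closed under uniform limits and its elements have a mean on $\uI$. It is an algebra, because
\[
\norm{uv-u'v'}_\uI\leq\norm v_\infty\norm{u-u'}_\uI+\norm{u'}_\infty\norm{v-v'}_\uI
\]
and we can choose $u'\in\CA$ before choosing $v'\in\CA$.

\subsubsection{The factor associated to $\CA$}
Call a finite product $Y$ of hulls of elements of $\CA$, with the diagonal shift $S$, an \emph{$\CA$-system}. Since $\CA$ is admissible, the Stone-Weierstrass Theorem shows that $(g(S^ny))\in\widetilde\CA$ for all $g\in\CC(Y)$ and all $y\in Y$.

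Let $\CE$ be the set of functions $\E_\lambda(g)$, where $Y$ is an $\CA$-system, $g\in\CC(Y)$, and $\lambda$ is a joining of $\mu$ with $Y$. Taking relative products, we see that $\CE$ is closed under sums and products. It consists of bounded functions, contains the constants, and is invariant under conjugation and under $T^{\pm1}$. Its closure in $L^1(\mu)$ is therefore the $L^1$ space of an invariant $\sigma$-algebra. By Theorem~\ref{th:factor}, this $\sigma$-algebra is generated by a continuous factor map $\pi\colon X\to Z$ onto an ergodic nilsystem $(Z,\mu_Z,T)$.

\subsubsection{Almost every orbit of $Z$}
By Lemma~\ref{lem:copies}, if $f\in\CE$ then $(f(T^nx))\in\widetilde\CA$ for almost every $x$. By~\eqref{eq:bes}, the same holds for $f\circ\pi$ whenever $f\in\CC(Z)$. As $\CC(Z)$ is separable, one $\sigma$-compact set of full measure in $X$ serves for all $f\in\CC(Z)$. Its image $Z_0$ satisfies $\mu_Z(Z_0)=1$, and
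\begin{equation}\label{eq:typ}
(f(T^nz))\in\widetilde\CA\quad\text{for all }f\in\CC(Z)
\end{equation}
whenever $z\in Z_0$.

\subsubsection{Every orbit of $Z$}
We claim that~\eqref{eq:typ} holds for every $z\in Z$. By Theorem~\ref{th:cube}, there is a point $(z_1,\dots,z_q)\in\Phi^{-1}(z)$ all of whose coordinates lie in $Z_0$. For every $n$,
\[
f(T^nz)=f\circ\Phi(T^nz_1,\dots,T^nz_q)\ .
\]
On the compact set $Q$, the function $f\circ\Phi$ is a uniform limit of finite sums of functions $f_1\otimes\dots\otimes f_q$ with $f_i\in\CC(Z)$. Each sequence $(f_i(T^nz_i))$ belongs to the uniformly closed algebra $\widetilde\CA$, and the claim follows.

\subsubsection{Return to $X$}
Let $\varepsilon>0$ and choose $f\in\CC(Z)$ with $\norm{\E(F\mid Z)-f}_{L^1(\mu_Z)}<\varepsilon$. By the claim, the sequence $(a_nf(T^n\pi(x_0)))$ belongs to $\widetilde\CA$, and so it has a mean on $\uI$.

The function $F-f\circ\pi$ is continuous and $X$ is uniquely ergodic. Hence every limit point of the averages of $a_n(F-f\circ\pi)(T^nx_0)$ has the form
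\[
\int(F-f\circ\pi)\,\E_\lambda(\xi)\,d\mu
\]
for some joining $\lambda$ of $\mu$ with $Y(a)$. The function $\E_\lambda(\xi)$ belongs to $\CE$, so it is measurable with respect to $Z$, and it is bounded by $\norm a_\infty$. The integral therefore has modulus at most $\varepsilon\norm a_\infty$. Any two limit points of the averages of $ab$ are thus within $2\varepsilon\norm a_\infty$ of each other, and $\varepsilon$ is arbitrary.\qed

\subsection{Proof of Corollary~\ref{cor:nil}}
By compactness and a diagonal argument, the hull of a nilsequence consists of nilsequences. So the finite sums of products $ab$, with $a\in\CA$ and $b$ a nilsequence, form an admissible algebra. It has a mean by Theorem~\ref{th:nil}, and this proves~(1).

Theorem~2.24 of~\cite{HK2} gives the conclusion of (2) for every bounded sequence whose product with each $k$-step nilsequence has a mean. Theorem~2.19 of~\cite{HK2} gives the conclusion of (3) for every bounded sequence whose product with each $(k-1)$-step nilsequence has a mean on every $\uI$. In both cases, Theorem~\ref{th:nil} supplies the hypothesis.\qed

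\section{Almost orthogonality and the quantitative theorem}\label{sec:quant}

\subsection{Proof of Theorem~\ref{th:jump}}
Fix a finite set of integers $t$. For each of them, choose $b^t\in\CB$ and a chain of $\min(J_\delta(u,t),K)$ increments of $(A_N(u,b^t,t))$, all larger than $\delta$. Let $P$ be the set of all chosen increments. For $p\in P$, write $t_p$ for its base point and $M_p<N_p$ for its two lengths. For a given base point, the intervals $(M_p,N_p]$ are disjoint. We have to bound $|P|$.

Define vectors of $\ell^2(\Z)$ by
\[
v_{t,L}=\frac1L\one_{[t,t+L)}\ ,\qquad
\psi_{t,L}(n)=v_{t,L}(n)\,b^t_{n-t}\ ,\qquad
w_p=\psi_{t_p,N_p}-\psi_{t_p,M_p}\ .
\]
Then $\langle u,\psi_{t,L}\rangle=A_L(u,b^t,t)$, so $|\langle u,w_p\rangle|>\delta$. Multiplying the $w_p$ by constants of modulus $1$ and using the Cauchy-Schwarz Inequality, we obtain
\begin{equation}\label{eq:cs}
\delta^2|P|^2\leq2\norm u_2^2\sum_{\substack{p,q\in P\\N_p\leq N_q}}
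\Bigl(|\langle\psi_{t_q,N_q},w_p\rangle|+|\langle\psi_{t_q,M_q},w_p\rangle|\Bigr)\ .
\end{equation}

\subsubsection{Terms controlled by the testing function}
Fix a base point $s$ and a length $L$. We have
\[
\langle\psi_{s,L},\psi_{t,N}\rangle=\frac1LA_N(b^s\one_{[0,L)},b^t,t-s)\ .
\]
If $N\leq L$, this vanishes unless $|t-s|<L$. Each base point carries at most $K$ increments, and they form a chain. Hence
\[
\sum_{p\colon N_p\leq L}|\langle\psi_{s,L},w_p\rangle|\leq\tau(K)\ .
\]
Apply this with $s=t_q$, taking $L=N_q$ and then $L=M_q$. The first terms in~\eqref{eq:cs}, together with the second terms for which $N_p\leq M_q$, contribute at most $2\tau(K)|P|$.

\subsubsection{The remaining terms}
These are the second terms for the pairs with $M_q<N_p\leq N_q$. Each is at most
\[
\langle v_{t_q,M_q},v_{t_p,N_p}\rangle+\langle v_{t_q,M_q},v_{t_p,M_p}\rangle\ .
\]
If $L'\leq L$, then $\langle v_{s,L'},v_{t,L}\rangle$ is at most $1/L$ and vanishes unless $|s-t|<L$. We use this three times.

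Given $p$ and a base point $s$, there is at most one $q$ with $t_q=s$ and $M_q<N_p\leq N_q$. So for each $p$, the first inner products add up to at most $2$. For the same reason, so do the second inner products with $M_q\leq M_p$.

In the pairs that are left, $M_p<M_q<N_p$. Given $q$ and a base point $t$, at most one $p$ with $t_p=t$ satisfies this. So for each $q$, these second inner products add up to at most $2$.

Altogether, the sum in~\eqref{eq:cs} is at most $(2\tau(K)+6)|P|$. Therefore $\delta^2|P|\leq(4\tau(K)+12)\norm u_2^2$.\qed

\subsection{Proof of Theorem~\ref{th:quant}}
We write $J_\delta^L$ for the number of jumps when only lengths $N\leq L$ are allowed. It increases to $J_\delta$ as $L\to\infty$.

\subsubsection{\textup{(1)} implies \textup{(2)}}
Apply Theorem~\ref{th:jump} to $u_n=\phi(T^nx)\one_{[0,H+L)}(n)$. For $0\leq t<H$ we have $J_\delta(u,t)\geq J_\delta^L(\phi,T^tx)$. Integrate in $x$, divide by $H$, and let $H$ and then $L$ tend to infinity. This gives, for every $\phi\in L^2(\mu)$,
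\[
\delta^2\int\min\bigl(J_\delta(\phi,x),K\bigr)\,d\mu(x)\leq(4\tau(K)+12)\norm\phi_{L^2(\mu)}^2\ .
\]
If $|\phi|\leq1$, it follows that $\mu\{J_\delta\geq K\}\leq(4\tau(K)+12)/(\delta^2K)$.

\subsubsection{\textup{(2)} implies \textup{(1)}}\label{subsub:converse}
Let $u=c\one_{[0,L)}$ with $c\in\CB$, and let $\phi$ be its periodization, viewed as a function on the rotation of $\Z/4L\Z$. Let $|t|<L$ and $b\in\CB$. For $N\leq2L$ we have $A_N(u,b,t)=A_N(\phi,b,t)$. For $N\geq2L$ the number $NA_N(u,b,t)$ is constant, so the total variation in this range is at most $1$. Consequently,
\begin{equation}\label{eq:per}
\tau(K)\leq2+4\sup\int\sup_{b\in\CB}\Sigma_K\Bigl(\frac1N\sum_{n=0}^{N-1}\phi(T^nx)\overline{b_n}\colon N\geq1\Bigr)\,d\mu(x)\ ,
\end{equation}
where the first supremum is over all systems and all $\phi$ with $|\phi|\leq1$. The integrand is at most $\delta K+2\min(J_\delta(\phi,x),K)$. Under (2), we get $\limsup_K\tau(K)/K\leq4\delta$ for every $\delta>0$.

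\subsubsection{The exponential bound}
We can assume that $\delta<2$. The hypothesis on $K$ gives $K\geq96/\delta^2$, and so $\exp(K\delta/2)\geq48/\delta$.

Let $u$ be a sequence bounded by $1$ and let $E$ be the set of $t\in[0,H)$ with $J_\delta^L(u,t)\geq2Km$. For each $t\in E$, fix $b^t\in\CB$ and a chain $(M_l,N_l)$, $1\leq l\leq2Km$, of increments larger than $\delta$, with lengths at most $L$. Since $|A_N-A_M|\leq2(1-M/N)$ for $M<N$, we have $N_l\geq\exp(\delta/2)M_l$. Set $R_0(t)=1$ and $R_i(t)=N_{2Ki}$ for $1\leq i\leq m$, and let
\[
E_i=\bigcup_{t\in E}\bigl[t,t+2R_i(t)\bigr)\qquad(0\leq i\leq m)\ .
\]

We claim that $|E_i|\leq|E_{i+1}|/2$ for $i<m$. Let $s\in E_i$, and write $s=t+h$ with $t\in E$ and $0\leq h<2R_i(t)$. Consider the $K$ increments of $t$ with $2Ki+K<l\leq2K(i+1)$. Each of their lengths $N$ satisfies
\[
48R_i(t)/\delta\leq N\leq R_{i+1}(t)\ .
\]
Thus $[s,s+N)\subset E_{i+1}$, and
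\[
\bigl|A_N(u\one_{E_{i+1}},\sigma^hb^t,s)-A_N(u,b^t,t)\bigr|\leq\frac{2h}N\leq\frac\delta{12}\ .
\]
Since $\sigma^hb^t\in\CB$, we conclude that $J_{\delta/2}(u\one_{E_{i+1}},s)\geq K$. By Theorem~\ref{th:jump},
\[
\frac{\delta^2}4K|E_i|\leq(4\tau(K)+12)|E_{i+1}|\leq\frac{\delta^2}8K|E_{i+1}|\ ,
\]
which proves the claim.

It follows that $|E|\leq2^{-m}|E_m|\leq2^{-m}(H+2L)$. Take $u_n=\phi(T^nx)$, integrate, divide by $H$, and let $H$ and then $L$ tend to infinity. This gives~\eqref{eq:exp}.\qed

\subsection{Proof of Corollary~\ref{cor:var}}
For $\delta\leq1$ we can take $K=O(\delta^{-2/(1-\beta)})$ in~\eqref{eq:exp}. Hence for every finite $q\geq1$, the $L^q(\mu)$ norm of $J_\delta(\phi,\cdot)$ is $O_q(\delta^{-2/(1-\beta)})$. Sorting the increments by size,
\[
V^r(\phi,x)^r\leq\sum_{i\geq0}2^{(1-i)r}J_{2^{-i}}(\phi,x)\ ,
\]
and this series converges in $L^q(\mu)$, with a uniform bound, when $r>2/(1-\beta)$. The converse follows from~\eqref{eq:per} and the inequality $\Sigma_K\leq K^{1-1/r}V^r$.\qed

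\appendix

\section{Fluctuations of Weyl sums}

We prove Proposition~\ref{prop:poly}. For $P(n)=\sum_{i=0}^d\alpha_in^i$, let
\[
W_N=\frac1N\sum_{n=0}^{N-1}e(P(n))\ .
\]
We use the following form of Weyl's inequality (see~\cite[Section~4]{GT}). There is an integer $C=C(d)$ such that, if $K\geq2$ and $|W_N|\geq1/K$, then for some positive integer $q\leq K^C$ each number $q\alpha_i$, $1\leq i\leq d$, is within $K^CN^{-i}$ of an integer.

We first show that $\Sigma_K(W)=O_d(\log K)$. Fix a chain of at most $K$ increments, with largest length $L$. Let $N_0$ be the largest $N\leq L$ with $|W_N|\geq1/K$; it exists because $|W_1|=1$. By Weyl's inequality, there is a sequence $\rho$ of modulus $1$ and of period $q\leq K^C$ such that
\[
e(P(n))=\rho_n+O_d(K^Cn/N_0)\quad\text{for }0\leq n\leq N_0\ .
\]
So $W_N$ is constant up to $O_d(1/K)$ in the range $K^{C+1}\leq N\leq N_0K^{-C-1}$. The same is true in the range $N_0<N\leq L$. Each of these ranges contributes $O_d(1)$ to the sum of the increments. The remaining values of $N$ lie in two intervals of logarithmic length $O_d(\log K)$. As $|W_{N+1}-W_N|\leq2/N$, the total variation there is $O_d(\log K)$.

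Next, for $D\geq0$ consider the truncated averages $N^{-1}\sum_{0\leq n<\min(N,D)}e(P(n))$. They equal $W_N$ for $N\leq D$ and have total variation at most $1$ afterwards. So they satisfy the same bound.

Finally, let $b$ and $c$ be polynomial phases of degree at most $d$ and let $|t|<L$. Then $c_{t+n}\overline{b_n}=e(P(n))$ with $\deg P\leq d$. The sequence $A_N(c\one_{[0,L)},b,t)$ is the difference of the truncated averages with $D=L-t$ and $D=\max(0,-t)$. Summing over $t$ gives $\tau(K)=O_d(\log K)$.\qed

\begin{thebibliography}{OSTTW}

\bibitem[B]{B} J.~Bourgain. Double recurrence and almost sure convergence. {\em J. Reine Angew. Math.} {\bf 404} (1990), 140--161.

\bibitem[BFKO]{BFKO} J.~Bourgain, H.~Furstenberg, Y.~Katznelson and D.~Ornstein. Appendix on return-time sequences. {\em Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf 69} (1989), 42--45.

\bibitem[BJT]{BJT} L.~Becker, A.~Jamneshan and C.~Thiele. Quantitative polynomial Wiener-Wintner theorems. Preprint (2026), arXiv:2601.03999.

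\bibitem[DJ]{DJ} G.~David and J.-L.~Journ\'e. A boundedness criterion for generalized Calder\'on-Zygmund operators. {\em Ann. Math.} {\bf 120} (1984), 371--397.

\bibitem[EK]{EK} T.~Eisner and B.~Krause. (Uniform) convergence of twisted ergodic averages. {\em Erg. Th. \& Dynam. Sys.} {\bf 36} (2016), 2172--2202.

\bibitem[EZ]{EZ} T.~Eisner and P.~Zorin-Kranich. Uniformity in the Wiener-Wintner theorem for nilsequences. {\em Discrete Contin. Dyn. Syst.} {\bf 33} (2013), 3497--3516.

\bibitem[GT]{GT} B.~Green and T.~Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. {\em Ann. Math.} {\bf 175} (2012), 465--540.

\bibitem[HK1]{HK1} B.~Host and B.~Kra. Nonconventional ergodic averages and nilmanifolds. {\em Ann. Math.} {\bf 161} (2005), 397--488.

\bibitem[HK2]{HK2} B.~Host and B.~Kra. Uniformity seminorms on $\ell^\infty$ and applications. {\em J. Anal. Math.} {\bf 108} (2009), 219--276.

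\bibitem[HK3]{HK3} B.~Host and B.~Kra. {\em Nilpotent structures in ergodic theory.} Math. Surveys and Monographs {\bf 236}, Amer. Math. Soc., 2018.

\bibitem[JKRW]{JKRW} R.~Jones, R.~Kaufman, J.~Rosenblatt and M.~Wierdl. Oscillation in ergodic theory. {\em Erg. Th. \& Dynam. Sys.} {\bf 18} (1998), 889--935.

\bibitem[KW]{KW} S.~Kalikow and B.~Weiss. Fluctuations of ergodic averages. {\em Illinois J. Math.} {\bf 43} (1999), 480--488.

\bibitem[Les]{Les} E.~Lesigne. Spectre quasi-discret et th\'eor\`eme ergodique de Wiener-Wintner pour les polyn\^omes. {\em Erg. Th. \& Dynam. Sys.} {\bf 13} (1993), 767--784.

\bibitem[Lin]{Lin} E.~Lindenstrauss. Pointwise theorems for amenable groups. {\em Invent. Math.} {\bf 146} (2001), 259--295.

\bibitem[LPT]{LPT} M.~Lema\'nczyk, F.~Parreau and J.-P.~Thouvenot. Gaussian automorphisms whose ergodic self-joinings are Gaussian. {\em Fund. Math.} {\bf 164} (2000), 253--293.

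\bibitem[LRR]{LRR} E.~Lesigne, B.~Rittaud and T.~de la Rue. Weak disjointness of measure-preserving dynamical systems. {\em Erg. Th. \& Dynam. Sys.} {\bf 23} (2003), 1173--1198.

\bibitem[LT]{LT} M.~Lacey and C.~Thiele. A proof of boundedness of the Carleson operator. {\em Math. Res. Lett.} {\bf 7} (2000), 361--370.

\bibitem[O]{O} OpenAI. Pointwise multiple ergodic averages for mixing transformations. Preprint (2026), github.com/openai/math.

\bibitem[OSTTW]{OSTTW} R.~Oberlin, A.~Seeger, T.~Tao, C.~Thiele and J.~Wright. A variation norm Carleson theorem. {\em J. Eur. Math. Soc.} {\bf 14} (2012), 421--464.

\bibitem[P]{P} W.~Parry. Dynamical representations in nilmanifolds. {\em Compositio Math.} {\bf 26} (1973), 159--174.

\bibitem[Ra]{Ra} M.~Ratner. Raghunathan's topological conjecture and distributions of unipotent flows. {\em Duke Math. J.} {\bf 63} (1991), 235--280.

\bibitem[Ru]{Ru} D.~Rudolph. A joinings proof of Bourgain's return time theorem. {\em Erg. Th. \& Dynam. Sys.} {\bf 14} (1994), 197--203.

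\bibitem[S]{S} H.~Song. Pointwise ergodic theorems on nilpotent groups of arbitrary step. Preprint (2026), arXiv:2612.34171.

\bibitem[WW]{WW} N.~Wiener and A.~Wintner. Harmonic analysis and ergodic theory. {\em Amer. J. Math.} {\bf 63} (1941), 415--426.

\end{thebibliography}
\end{document}
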